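\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\qed}{\hfill\ensuremath{\square}\medskip}
\newcommand{\pf}{\noindent{\sl Proof}. \ }
\newcommand{\p}{\partial}
\newcommand{\Ge}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{A short proof of the optimal field estimates for a bow-tie of perfect conductors in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang and Yun determined the blow-up of the electric field between two planar perfect conductors whose corners face each other across a gap of width $\Ge$. We give a short proof of their decompositions and of their upper and lower bounds. An explicit conformal map turns a neighborhood of the gap into a rectangle of length comparable to $|\log\Ge|$. There the potential is linear up to an error which decays exponentially away from the ends, and Green's formula gives the slope. The outcome is a single two-sided estimate, which also covers the intermediate region where the lower bound had been left open.
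\end{abstract}

\section{Introduction}

Let $\Omega_1$ and $\Omega_2$ be bounded planar domains a small distance $\Ge$ apart, and let $D$ be the complement of $\ol{\Omega_1\cup\Omega_2}$. If these inclusions are perfect conductors, placed in a background potential $h$ which is harmonic in the whole plane, the resulting potential $u\in C(\ol D)$ satisfies
\beq\label{main}
\begin{cases}
\Delta u=0 &\mbox{in } D,\\
u=c_j &\mbox{on } \p\Omega_j,\ j=1,2,\\
\int_{\p\Omega_j}\p_\nu u\,d\ell=0, & j=1,2,\\
u(X)-h(X)=O(|X|^{-1}) &\mbox{as } |X|\to\infty.
\end{cases}
\eeq
The constants $c_1,c_2$ are part of the unknown, $\nu$ is the unit normal pointing into the inclusions, and $d\ell$ is arc length. The question is how large the field $\nabla u$ becomes as $\Ge\to0$.

For smooth strictly convex inclusions the field grows like $\Ge^{-1/2}$ in the plane \cite{AKL,Y} and like $(\Ge|\log\Ge|)^{-1}$ in space \cite{BLY}. The surveys \cite{DY,K} describe these results and their many extensions. Kang and Yun \cite{KY} treated the bow-tie, in which $\Omega_j$ has a corner of aperture $\alpha_j$ at a vertex $V_j$ and the two corners face each other. With
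\beq\label{exponents}
\beta_j:=\frac{\pi}{2\pi-\alpha_j},\qquad \gamma:=\frac{2\pi}{2\pi-\alpha_1-\alpha_2},
\eeq
they found that $|\nabla u(X)|$ has size $\Ge^{-\beta_j}|\log\Ge|^{-1}|X-V_j|^{\beta_j-1}$ very close to $V_j$, and size $(|\log\Ge|\,|X|)^{-1}$ farther out, the origin being the midpoint of the vertices. Their proof rests on a non-cancellation inequality for the two corner singularities, on barrier functions, and on the maximum modulus principle for quotients of gradients. Their later paper \cite{KY2} builds on the same lemmas, and we know of no other proof.

The purpose of this paper is to obtain the main results of \cite{KY} (Theorems 5.1--5.4 and 6.1 there) without these tools. Put
\beq\label{Wdef}
W(X):=\sum_{j=1}^2\frac{|X-V_j|^{\beta_j-1}}{(|X|+\Ge)^{\beta_j}}.
\eeq
We show, for instance, that if $h(x,y)=x$ and the bow-tie is symmetric about the $x$-axis, then
\beq\label{sample}
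|\nabla u(X)|\simeq\frac{W(X)}{|\log\Ge|}\quad\mbox{for all } X\in D \mbox{ with } |X|\le c|\log\Ge|^{-1/\gamma}
\eeq
(Theorems \ref{thm:main} and \ref{thm:lower}). This contains both regimes above. It also holds between them, which settles the question raised in the conclusion of \cite{KY}.

The reason for \eqref{sample} is simple. The region between two infinite cones is the conformal image of a strip, and $W$ is comparable to the derivative of the inverse map. In the strip, the neck of the bow-tie is a long rectangle, and $u$ is bounded there and constant on each long side. Separation of variables then gives $\nabla u$ in the entire neck at once, vertices included.

The ingredients are classical. The map is a Schwarz--Christoffel map \cite{DT}, and we check its injectivity by the argument of Noshiro and Warschawski (see \cite{D}). Conformal maps have been applied to bow-tie antennas in optics \cite{P}. The reciprocity formula for $c_2-c_1$ is due to Yun \cite{Y}, and the use of the sign of its integrand for a lower bound is taken from \cite{KY}. The passage to the harmonic conjugate in section \ref{sec:lower} is also standard in this subject \cite{AKL}. No result of these papers is assumed below.

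As in \cite{KY}, the angles satisfy $0<\alpha_j\le\pi$ and
\beq\label{angles}
C_1\le\alpha_1+\alpha_2\le2\pi-C_2
\eeq
with $C_1,C_2>0$. Thus $1/2<\beta_j\le1<\gamma$.

Section \ref{sec:map} constructs the map, and section \ref{sec:rect} contains the estimate on rectangles. Section \ref{sec:gap} bounds the potential difference $c_2-c_1$. The main theorem and its consequences are in section \ref{sec:main}, and section \ref{sec:lower} bounds the leading coefficient from below.

We identify $(x,y)$ with $x+iy$ and write $B_r$ for the open disk of radius $r$ about $0$. The constants implied by $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $C_1$, $C_2$ and the fixed geometry, but not on $\Ge$, $h$ or the point considered, unless $\Ge$ is said to be fixed. The distance $\Ge$ is always taken sufficiently small.

\section{The bow-tie structure and a conformal map}\label{sec:map}

Let $S_1=-1/2$, $S_2=1/2$, and consider the open cones
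$$
\Gamma_1=\{z:|\arg(S_1-z)|<\alpha_1/2\},\qquad \Gamma_2=\{z:|\arg(z-S_2)|<\alpha_2/2\}.
$$
The region between them is $\Pi:=\mathbb C\setminus\ol{\Gamma_1\cup\Gamma_2}$. The inclusions are the translates by $V_j:=\Ge S_j$ of two fixed bounded domains, whose closures meet only at $0$ and whose boundaries are smooth away from $0$. For some fixed $\delta>0$ they satisfy
$$
\Omega_j\cap B_\delta=\Ge\Gamma_j\cap B_\delta,\qquad j=1,2.
$$
No symmetry is required before section \ref{sec:lower}. We fix a bounded set $\Omega$ containing $\ol{B_\delta}$ and the closed inclusions, and abbreviate $\|h\|:=\|h\|_{L^\infty(\Omega)}$.

Let $\Sigma:=\{\zeta=s+it:0<s<\pi\}$, $\zeta_1:=0$, $\zeta_2:=\pi$, and $p_j:=1-\alpha_j/\pi\in[0,1)$. Then
$$
1+p_j=1/\beta_j,\qquad p_1+p_2=2/\gamma.
$$
Using principal powers, define on $\ol\Sigma$
\beq\label{fdef}
f(\zeta):=S_1+\kappa\int_0^\zeta\Big(\sin\frac\tau2\Big)^{p_1}\Big(\cos\frac\tau2\Big)^{p_2}d\tau,
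\eeq
where $\kappa>0$ is chosen so that $f(\pi)=S_2$. Note that $f(\bar\zeta)=\ol{f(\zeta)}$, and that $-f(\pi-\zeta)$ is the same map with the two angles interchanged.

\begin{lem}\label{lem:map}
The function $f$ is a homeomorphism of $\ol\Sigma$ onto $\ol\Pi$, conformal in $\Sigma$, which sends the line $s=\zeta_j$ onto $\p\Gamma_j$ and $\zeta_j$ to $S_j$. For $z=f(\zeta)$ with $\zeta\neq\zeta_1,\zeta_2$,
\beq\label{size}
|z|+1\simeq e^{|t|/\gamma},\qquad
\frac1{|f'(\zeta)|}\simeq\sum_{j=1}^2\frac{|z-S_j|^{\beta_j-1}}{(|z|+1)^{\beta_j}}.
\eeq
\end{lem}

\pf
We have
$$
\sin\tfrac\zeta2=\sin\tfrac s2\cosh\tfrac t2+i\cos\tfrac s2\sinh\tfrac t2,\qquad
\cos\tfrac\zeta2=\cos\tfrac s2\cosh\tfrac t2-i\sin\tfrac s2\sinh\tfrac t2.
$$
For $t\ge0$ these numbers lie in the closed first and fourth quadrants, respectively, so
\beq\label{arg}
-p_2\pi/2\le\arg f'\le p_1\pi/2\qquad(t\ge0).
\eeq
By conjugation, $\re f'>0$ throughout $\ol\Sigma\setminus\{\zeta_1,\zeta_2\}$. A difference quotient of $f$ is an average of $f'$ over a segment, so $f$ is injective on $\ol\Sigma$.

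Put $m_j:=\min\{|\zeta-\zeta_j|,1\}$. The same formulas give $|\sin\frac\zeta2|\simeq m_1e^{|t|/2}$ and $|\cos\frac\zeta2|\simeq m_2e^{|t|/2}$. By \eqref{arg}, on the segment $[\zeta_j,\zeta]$ the values of $f'$ stay in a sector of opening $\pi/\gamma<\pi$. Therefore
\beq\label{two}
|f'(\zeta)|\simeq m_1^{p_1}m_2^{p_2}e^{|t|/\gamma},\qquad
|z-S_j|\simeq\int_{[\zeta_j,\zeta]}|f'|\,|d\tau|\simeq m_j^{1/\beta_j}e^{|t|/\gamma}.
\eeq
At least one $m_j$ equals $1$, so $|z|+1\simeq|z-S_1|+|z-S_2|\simeq e^{|t|/\gamma}$. For the same reason $m_1^{-p_1}m_2^{-p_2}\simeq m_1^{-p_1}+m_2^{-p_2}$. Since $p_j\beta_j=1-\beta_j$, \eqref{two} gives $m_j^{-p_j}\simeq(|z-S_j|/(|z|+1))^{\beta_j-1}$, and \eqref{size} follows.

For $t>0$, the derivative $\p_tf=if'$ has argument $\pi-\alpha_1/2$ on $s=0$ and $\alpha_2/2$ on $s=\pi$. Also $f$ is proper, by \eqref{size}. Hence $f$ maps the two sides of $\Sigma$ onto $\p\Gamma_1$ and $\p\Gamma_2$. The connected open set $f(\Sigma)$ avoids $\p\Pi$ by injectivity, and is relatively closed in $\mathbb C\setminus\p\Pi$ by properness. It is thus a component of $\mathbb C\setminus\p\Pi$. It contains the interval $(S_1,S_2)$, so it equals $\Pi$.
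\qed

The singular function of the problem is
\beq\label{Phidef}
\Phi:=\gamma^{-1}\re f^{-1},\qquad\mbox{that is,}\qquad\Phi(f(s+it))=s/\gamma.
\eeq
It is harmonic in $\Pi$, even in $y$, and equal to $0$ on $\p\Gamma_1$ and to $\pi/\gamma$ on $\p\Gamma_2$. Moreover $|\nabla\Phi(f(\zeta))|=1/(\gamma|f'(\zeta)|)$.

\section{Harmonic functions on rectangles and on cones}\label{sec:rect}

\begin{lem}\label{lem:rect}
Let $L\ge1$, and let $U$ be harmonic in $(0,\pi)\times(-L,L)$ with $|U|\le M$. Suppose that $U$ extends continuously to the sides $s=0$ and $s=\pi$, with constant values $k_1$ and $k_2$. Then, with an absolute constant $C$,
$$
\Big|\nabla\Big(U-\frac{k_2-k_1}{\pi}s\Big)\Big|\le CMe^{|t|-L}\qquad(0\le s\le\pi,\ |t|\le L-1).
$$
\end{lem}

\pf
The function $v=U-k_1-(k_2-k_1)s/\pi$ is bounded by $2M$ and vanishes on both sides. By odd reflection it is harmonic and $2\pi$-periodic in $s$ for $|t|<L$. So
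$$
v=\sum_{n\ge1}b_n(t)\sin ns,\qquad b_n(t)=b_n^+e^{nt}+b_n^-e^{-nt},\qquad |b_n(t)|\le4M.
$$
Letting $t\to L$ in $2b_n^\pm\sinh2nt=e^{nt}b_n(\pm t)-e^{-nt}b_n(\mp t)$ gives $|b_n^\pm|\le2M/\sinh nL$. Hence $|\nabla v|\le CM\sum_{n\ge1}ne^{-n(L-|t|)}$, which proves the claim because $L-|t|\ge1$.
\qed

The rest of this section is not needed for Theorem \ref{thm:main}. It compares $\Phi$ with the functions in terms of which the decompositions of \cite{KY} are stated. These are, first, the corner singularities
$$
\Bcal_1(z):=\re(z-S_1)^{\beta_1},\qquad\Bcal_2(z):=\re(S_2-z)^{\beta_2}.
$$
In polar coordinates $(r_j,\theta_j)$ about $S_j$, with $\theta_j$ measured from an edge of $\Gamma_j$, we have $\Bcal_j=r_j^{\beta_j}\sin\beta_j\theta_j$. Second, let $Q$ be the point where the lines through the upper edges of the two cones meet. It lies below the segment $[S_1,S_2]$, and $|Q|\lesssim1$ by \eqref{angles}. In $\Pi^+:=\Pi\cap\{y>0\}$ let $(\rho,\phi)$ be polar coordinates about $Q$, with $\phi=0$ on $\p\Gamma_1$ and $\phi=\pi/\gamma$ on $\p\Gamma_2$. Extend $\phi$ evenly in $y$, and set $w:=\Phi-\phi$.

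\begin{lem}\label{lem:compare}
\begin{itemize}
\item[(i)] Let $A_j:=(2^{p_j}/(\kappa\beta_j))^{\beta_j}$, $a:=A_1/\gamma$ and $b:=A_2/A_1$, so that $b=1$ if $\alpha_1=\alpha_2$. Then $|\nabla\Phi-a(\nabla\Bcal_1-b\nabla\Bcal_2)|\lesssim1$ in $\Pi$.
\item[(ii)] For $z\in\Pi$ with $|z|\ge2$, we have $|\nabla\phi|\simeq|z|^{-1}$ and $|\nabla w|\lesssim|z|^{-\gamma-1}$.
\end{itemize}
\end{lem}

\pf
(i) Near $\zeta=0$, the integrand in \eqref{fdef} is $(\tau/2)^{p_1}$ times an even holomorphic function equal to $1$ at $0$. Integrating and raising to the power $\beta_1$, we get
$$
A_1(f(\zeta)-S_1)^{\beta_1}=\zeta+\zeta^3H(\zeta)
$$
with $H$ holomorphic near $0$. Thus $|\nabla(\gamma\Phi-A_1\Bcal_1)|\lesssim|\zeta|^2/|f'(\zeta)|\lesssim1$ near $S_1$. Interchanging the angles shows that $\nabla(\gamma\Phi+A_2\Bcal_2)$ is bounded near $S_2$. Finally, $\nabla\Bcal_j$ is bounded away from $S_j$, and by \eqref{size} $\nabla\Phi$ is bounded away from both vertices.

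(ii) By symmetry let $z\in\ol{\Pi^+}$. Since $|z|-1/2\le\rho\le|z|+|Q|$, we have $|\nabla\phi|=1/\rho\simeq1/|z|$. Let $\rho_0:=\max_j|S_j-Q|$. In the conformal coordinates $(s',t')=(\gamma\phi,\gamma\log(\rho/\rho_0))$, the part of $\Pi^+$ where $\rho>\rho_0$ is the half-strip $(0,\pi)\times(0,\infty)$. There $w$ is harmonic, bounded by $\pi/\gamma$, and zero on both sides. If $t'\ge1$, Lemma \ref{lem:rect} on the rectangle centered at height $t'$, with $L=t'$, gives $\rho|\nabla w|\lesssim e^{-t'}=(\rho_0/\rho)^\gamma$. At the remaining points $|z|\simeq1$, and $|\nabla w|\le|\nabla\Phi|+|\nabla\phi|\lesssim1$.
\qed

In particular, $w$ is harmonic in $\Pi^+$ with finite Dirichlet integral, vanishes on the two upper edges, and satisfies $\p_yw=-\p_y\phi$ on $(S_1,S_2)$. These conditions determine $w$ and are its definition in \cite{KY}. So $\Phi$ is the function called $\phi+w$ there.

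\section{The neck and the potential difference}\label{sec:gap}

Let $F:=\Ge f$ and $T:=\gamma|\log\Ge|-T_0$. For $X=F(s+it)$, \eqref{size} says that $|X|+\Ge\simeq\Ge e^{|t|/\gamma}$. We can therefore fix the constant $T_0\ge0$ so large that $F$ maps $[0,\pi]\times[-T-1,T+1]$ into $\ol D\cap B_{\delta/2}$. Then \eqref{size} becomes
\beq\label{dict}
e^{|t|-T}\simeq(|X|+\Ge)^\gamma,\qquad\frac1{|F'(\zeta)|}\simeq W(X).
\eeq
By the first relation, there is $\delta_1\in(0,\delta)$, independent of $\Ge$, such that every point of $\ol D\cap B_{\delta_1}$ has the form $F(s+it)$ with $|t|<T$. Let $\Lambda_j\subset\p\Omega_j$ be the image under $F$ of the side $\{s=\zeta_j,\ |t|\le T\}$.

Let $\eta$ be the bounded harmonic function in $D$ with boundary values $0$ on $\p\Omega_1$ and $1$ on $\p\Omega_2$. Then $0\le\eta\le1$, so $(-1)^j\p_\nu\eta\ge0$ on $\p\Omega_j$. Lemma \ref{lem:rect}, applied to $\eta\circ F$ with $L=T+1$, gives
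\beq\label{density}
|\p_\nu\eta|\,d\ell=\Big(\frac1\pi+O(e^{|t|-T})\Big)dt\quad\mbox{on }\Lambda_j.
\eeq
The rest of $\p D$ lies outside $B_{\delta_1}$, where the boundaries are smooth and separated, uniformly in $\Ge$. The usual boundary gradient estimate for a bounded harmonic function which is constant on a smooth piece of the boundary \cite[Chapter 6]{GT} yields
\beq\label{outer}
|\p_\nu\eta|\lesssim1\quad\mbox{on }\p D\setminus(\Lambda_1\cup\Lambda_2).
\eeq

Following \cite{KY}, we normalize the potential difference by
\beq\label{adef}
a_\Ge:=\frac\gamma\pi|\log\Ge|\,(c_2-c_1).
\eeq

\begin{lem}\label{lem:gap}
We have
\beq\label{aformula}
a_\Ge=\Big(\frac12+O\Big(\frac1{|\log\Ge|}\Big)\Big)\int_{\p D}(h-h(0))\,\p_\nu\eta\,d\ell,
\eeq
and $|a_\Ge|\lesssim\|h\|$.
\end{lem}

\pf
Green's formula applies to $\eta$ and $u-h$ in $D$. Indeed, for fixed $\Ge$ both functions are bounded, their gradients are $O(|X|^{-2})$ at infinity, and by Lemma \ref{lem:rect} and \eqref{dict} their gradients are $O(|X-V_j|^{\beta_j-1})$ at $V_j$. The total flux of $\eta$ is zero, and so is the flux of $u-h$ through each $\p\Omega_j$. Hence $\int_{\p D}(u-h)\p_\nu\eta\,d\ell=0$, that is,
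$$
(c_2-c_1)\int_{\p\Omega_2}\p_\nu\eta\,d\ell=\int_{\p D}(h-h(0))\,\p_\nu\eta\,d\ell.
$$
By \eqref{density} and \eqref{outer}, the integral on the left is $2T/\pi+O(1)=\frac{2\gamma}\pi|\log\Ge|+O(1)$. This proves \eqref{aformula}. On $\Lambda_j\subset B_{\delta/2}$ we have $|h-h(0)|\lesssim\|h\|\,|X|\lesssim\|h\|e^{(|t|-T)/\gamma}$. So the integral on the right is at most a constant times
$$
\|h\|\Big(1+\int_{-T}^Te^{(|t|-T)/\gamma}dt\Big)\lesssim\|h\|
$$
in absolute value.
\qed

\section{Estimates for the field}\label{sec:main}

\begin{thm}\label{thm:main}
For $X\in D\cap B_{\delta_1}$, the solution of \eqref{main} satisfies
\beq\label{decomp}
\nabla u(X)=\frac{a_\Ge}{\Ge|\log\Ge|}(\nabla\Phi)(X/\Ge)+\Rcal(X),
\eeq
where $|a_\Ge|\lesssim\|h\|$ and
\beq\label{terms}
\Ge^{-1}|(\nabla\Phi)(X/\Ge)|\simeq W(X),\qquad|\Rcal(X)|\lesssim\|h\|\,(|X|+\Ge)^\gamma\,W(X).
\eeq
Consequently there is $\mu>0$, independent of $\Ge$ and $h$, such that
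\beq\label{twosided}
|\nabla u(X)|\simeq\frac{|a_\Ge|}{|\log\Ge|}W(X)\quad\mbox{whenever}\quad\|h\|\,(|X|+\Ge)^\gamma\le\frac{\mu|a_\Ge|}{|\log\Ge|}.
\eeq
\end{thm}

\pf
The function $u-h$ is harmonic in $D\cup\{\infty\}$ and vanishes at $\infty$. By the maximum principle, $|u-h|$ is at most the oscillation of $u-h$ on $\p D$, hence at most $|c_2-c_1|+2\|h\|$. Lemma \ref{lem:gap} now gives $|u|\lesssim\|h\|$ in $D\cap B_\delta$.

By \eqref{Phidef} and \eqref{adef}, the function $u(X)-a_\Ge|\log\Ge|^{-1}\Phi(X/\Ge)$, whose gradient is $\Rcal$, becomes $u\circ F-(c_2-c_1)s/\pi$ in the variable $\zeta$. Lemma \ref{lem:rect} with $L=T+1$ and the chain rule give
$$
|\Rcal(X)|\lesssim\frac{\|h\|e^{|t|-T}}{|F'(\zeta)|},\qquad\mbox{while}\qquad\Ge^{-1}|(\nabla\Phi)(X/\Ge)|=\frac1{\gamma|F'(\zeta)|}.
$$
In view of \eqref{dict}, this is \eqref{terms}. The triangle inequality gives \eqref{twosided}.
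\qed

To recover the statements of \cite{KY}, we read off the size of $W$ in two regions.

\begin{thm}\label{thm:far}
Let $X\in D\cap B_{\delta_1}$ and $|X|\ge2\Ge$.
\begin{itemize}
\item[(i)] The decomposition \eqref{decomp} holds with $\Phi=\phi+w$, and
$$
|(\nabla\phi)(X/\Ge)|\simeq\frac\Ge{|X|},\qquad|(\nabla w)(X/\Ge)|\lesssim\frac{\Ge^{\gamma+1}}{|X|^{\gamma+1}},\qquad|\Rcal(X)|\lesssim\|h\|\,|X|^{\gamma-1}.
$$
\item[(ii)] If $|X|\le|\log\Ge|^{-1/\gamma}$, then $|\nabla u(X)|\lesssim\|h\|/(|\log\Ge|\,|X|)$.
\item[(iii)] If $|a_\Ge|\ge a_0>0$ and $|X|\le c|\log\Ge|^{-1/\gamma}$, where $c:=\frac23(\mu a_0/\|h\|)^{1/\gamma}$, then $|\nabla u(X)|\gtrsim a_0/(|\log\Ge|\,|X|)$.
\end{itemize}
\end{thm}

\pf
Here $|X-V_j|\simeq|X|$ and $|X|+\Ge\le\frac32|X|$, so $W(X)\simeq1/|X|$. Insert this in Theorem \ref{thm:main}, and use Lemma \ref{lem:compare} (ii) for $\phi$ and $w$.
\qed

Theorems 5.1 and 5.2 of \cite{KY} have $\beta:=\min\{\beta_1,\beta_2\}$ in place of $\gamma$, both in the bound for $\Rcal$ and in the radius $|\log\Ge|^{-1/\gamma}$. Since $\gamma>\beta$, they follow from Theorem \ref{thm:far}. The next result contains Theorems 5.3 and 5.4 of \cite{KY}.

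\begin{thm}\label{thm:near}
Let $X\in D\cap B_{\delta_1}$.
\begin{itemize}
\item[(i)] With the positive constants $a,b$ of Lemma \ref{lem:compare},
$$
\nabla u(X)=\frac{a_\Ge a}{\Ge|\log\Ge|}(\nabla\Bcal_1-b\nabla\Bcal_2)(X/\Ge)+\Ecal(X),
$$
where
$$
|\Ecal(X)|\lesssim\|h\|\Big(\frac1{\Ge|\log\Ge|}+\sum_{j=1}^2|X-V_j|^{\beta_j-1}\Big).
$$
\item[(ii)] We have
$$
|\nabla u(X)|\lesssim\frac{\|h\|}{|\log\Ge|}\sum_{j=1}^2\Ge^{-\beta_j}|X-V_j|^{\beta_j-1}.
$$
\item[(iii)] If $|a_\Ge|\ge a_0>0$, $|X-V_j|\le3\Ge$, and $\Ge$ is small in terms of $a_0/\|h\|$, then
$$
|\nabla u(X)|\gtrsim\frac{a_0}{|\log\Ge|}\,\Ge^{-\beta_j}|X-V_j|^{\beta_j-1}.
$$
\end{itemize}
\end{thm}

\pf
Since $\gamma>\beta_j$, \eqref{terms} gives $|\Rcal|\lesssim\|h\|\sum_j|X-V_j|^{\beta_j-1}$. With Lemma \ref{lem:compare} (i) this proves (i). It also proves (ii), because $W\le\sum_j\Ge^{-\beta_j}|X-V_j|^{\beta_j-1}$ and $1\lesssim\Ge^{-\beta_j}/|\log\Ge|$. In (iii) we have $|X|+\Ge\simeq\Ge$, so \eqref{twosided} applies for small $\Ge$, and $W\gtrsim\Ge^{-\beta_j}|X-V_j|^{\beta_j-1}$.
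\qed

\section{A lower bound for $a_\Ge$}\label{sec:lower}

It remains to show that the hypothesis $|a_\Ge|\ge a_0$ holds for a uniform field along the axis. This involves the global position of the inclusions. Two features of the bow-tie are used in \cite{KY} without being listed as hypotheses:
\begin{itemize}
\item[(A)] $\Omega_1\subset\{x<0\}$ and $\Omega_2\subset\{x>0\}$;
\item[(B)] $\Omega_1$ and $\Omega_2$ are Jordan domains, each symmetric about the $x$-axis.
\end{itemize}
The sign argument proving Theorem 6.1 there needs (A), and the symmetry in (B) is invoked in section 4 there. Either one suffices.

\begin{thm}\label{thm:lower}
Assume (A) or (B). For $h(x,y)=x$ we have $a_\Ge\simeq1$.
\end{thm}

\pf
The upper bound is in Lemma \ref{lem:gap}.

\smallskip
{\sl Case (A).} The integrand $x\,\p_\nu\eta$ in \eqref{aformula} is nonnegative on all of $\p D$. Choose $j$ with the smaller aperture, so that $\alpha_j\le\pi-C_2/2$. On $\Lambda_j$,
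$$
|x|=\frac\Ge2+|X-V_j|\cos\frac{\alpha_j}2\gtrsim|X|+\Ge\simeq e^{(|t|-T)/\gamma}.
$$
Fix $K\ge0$ so that the density in \eqref{density} is at least $1/(2\pi)$ for $|t|\le T-K$. Then
$$
a_\Ge\gtrsim\int_{T-K-1}^{T-K}e^{(t-T)/\gamma}dt\gtrsim1.
$$

{\sl Case (B).} The fluxes of $u$ vanish, so $u$ has a single-valued harmonic conjugate $u^*$. It is continuous on $\ol D$, and $\p_\nu u^*=0$ on the smooth part of $\p D$. By uniqueness $u$ is even in $y$, so we may take $u^*$ odd in $y$. Then $u^*-y\to0$ at infinity. In $D^+:=D\cap\{y>0\}$ we have $u^*\ge0$, since a negative infimum would be attained at a point of $\p D$ with $y>0$, contrary to Hopf's lemma. If the inclusions lie in $B_R$, the maximum principle for $u^*-y$ now gives $u^*\ge y-R$ in $D^+$.

For $\Ge=0$ the exterior of the inclusions is connected, and by symmetry so is its upper half. In this upper half fix a point $X_0\in B_{\delta_1}$ and an arc from $X_0$ to $i(R+1)$. A fixed neighborhood of the arc lies in $D^+$ for all small $\Ge$, so Harnack's inequality gives $u^*(X_0)\gtrsim1$.

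Write $X_0=F(s_0+it_0)$, so that $1\le t_0<T$ for small $\Ge$, and let $U^*:=u^*\circ F$. This function vanishes at $t=0$, is nonnegative for $0<t<T+1$, and satisfies $\p_tU^*=\p_s(u\circ F)$. Hence
$$
\int_0^\pi U^*(s,t)\,ds=(c_2-c_1)\,t\qquad(0\le t<T+1).
$$
Reflect $U^*$ evenly across $s=0$ and $s=\pi$. The mean value property on the unit disk about $(s_0,t_0)$ gives
$$
1\lesssim U^*(s_0,t_0)\lesssim\int_{t_0-1}^{t_0+1}\!\int_0^\pi U^*\,ds\,dt=2(c_2-c_1)t_0\lesssim a_\Ge,
$$
since $t_0<\gamma|\log\Ge|$.
\qed

\section*{Conclusion}

In the coordinates given by \eqref{fdef}, the field in the neck of a bow-tie is a constant of size $|a_\Ge|/|\log\Ge|$ plus a term that decays away from the two ends. The corner singularities and the $1/|X|$ profile both come from the factor $1/|F'|$, so they need not be estimated separately. This yields all the main estimates of \cite{KY} with a smaller remainder, and a lower bound that holds without interruption from the vertices out to distances of order $|\log\Ge|^{-1/\gamma}$.

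\end{document}
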